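\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate,times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}

\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\fG}{\mathfrak G}
\newcommand{\bP}{\mathbf P}
\newcommand{\bN}{\mathbf N}
\newcommand{\bp}{\boldsymbol p}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\bTh}{\boldsymbol\Theta}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\I}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\arc}[1]{\llbracket #1\rrbracket}
\newcommand{\oarc}[1]{\mathopen{\rrbracket}#1\mathclose{\llbracket}}
\newcommand{\cut}{\operatorname{cut}}
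\newcommand{\shuff}{\operatorname{shuff}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\pa}{\operatorname{par}}
\newcommand{\eqd}{\stackrel{d}{=}}

\title{\bf Cutting down and shuffling continuum random trees:\\ a characterization of the ICRT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Broutin and Wang proved that the cut tree of an inhomogeneous continuum random tree (ICRT) is again an ICRT. We determine all the continuum random trees whose cutting can be undone by reattaching the pieces at independent uniform points. They are exactly the mixtures of ICRTs, and also exactly the trees whose spinal decomposition is exchangeable. It follows that the cut tree of any compact L\'evy tree is a L\'evy tree, from which the original one can be reconstructed. It also follows that an ICRT and its cut tree determine no common event besides those given by the parameter, and that iterating the cut tree transformation gives a mixing Markov chain.
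\end{abstract}

\section{Introduction}

Random cutting of trees goes back to Meir and Moon \cite{MM}, who counted the random edges one has to remove in order to isolate the root. For large critical Galton--Watson trees of finite variance, Janson \cite{Jan} found that this number, once rescaled, is distributed in the limit like the distance between two random points of the Brownian continuum random tree (CRT). The coincidence was explained by Addario-Berry, Broutin and Holmgren \cite{ABH} and by Bertoin and Miermont \cite{BM}. When the Brownian CRT is cut at the points of a Poisson process, the genealogy of the pieces is described by a real tree, the \emph{cut tree}, and this tree is another Brownian CRT. Dieuleveut \cite{Die} obtained the same identity for stable trees, and Broutin and Wang \cite{BW} for all the inhomogeneous continuum random trees (ICRTs) of \cite{AP,CP}. For general L\'evy trees, Abraham and Delmas \cite{AD} treated the part of the genealogy which concerns the root.

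The cut tree records how the pieces split, but not where they were attached. For the discrete $\bp$-trees, the lost attaching points are independent and sampled from the mass of their respective pieces \cite{BW}. The cutting is therefore undone, in distribution, by a \emph{shuffle} which resamples them. In the continuum, this duality was proved in \cite{BW} for the isolation of one point, and in \cite{BW2} for the complete cutting of the Brownian CRT. Addario-Berry, Dieuleveut and Goldschmidt \cite{ADG} called the attaching points \emph{signposts} and showed that they allow one to reconstruct a stable tree almost surely. The reconstruction problem for general ICRTs was then treated by Broutin, He and Wang \cite{BHW}.

All these results start from a given family of trees and verify an invariance property. Our first aim is to go in the other direction, and to find all the trees for which the duality holds. We allow any CRT and any measure for sampling the cuts, with no assumption of compactness or self-similarity. We prove that the shuffle undoes the cutting only if the tree is a mixture of ICRTs. The proof rests on one operation, which reverses a terminal segment of the path between two random leaves. It also shows that the mixtures of ICRTs are the only trees in which the subtrees along this path sit at independent uniform positions. L\'evy trees have this property, so the identity of \cite{BW} and the duality extend to all of them.

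Our second aim is to study the cut tree transformation as a dynamical system. It is asked in \cite[Section 1.4]{ADG} whether its known fixed points are unique and attractive. We answer both questions among absolutely continuous laws: the iterated cut trees of an ICRT form a mixing Markov chain. We do not classify the singular fixed points; see the remarks at the end of Section~\ref{sec:results}.

\medskip
\noindent\textbf{Plan of the paper.}\ Section~\ref{sec:prelim} presents the models and the known results that we use, and Section~\ref{sec:results} contains the statements. The characterization is proved in Section~\ref{sec:flip}, except for one proposition which is deferred to Section~\ref{sec:ptree}. It is applied to L\'evy trees in Section~\ref{sec:levy} and to the iterated cut trees in Section~\ref{sec:iterate}.

\section{Notation, models and preliminaries}\label{sec:prelim}

\subsection{Continuum random trees}

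A \emph{continuum tree} is a complete separable real tree $(\cT,d)$ with a non-atomic probability measure $\mu$ which has full support and is carried by the leaves. We write $\arc{u,v}$ and $\oarc{u,v}$ for the closed and open arcs between $u$ and $v$, and $\ell$ for the length measure. The branch points form a countable set. They meet every nontrivial arc, since an open arc without branch points would be an open set of mass zero.

A \emph{CRT} is a random continuum tree, considered up to measure-preserving isometry. Given $\cT$, the \emph{sample} $(V_i)_{i\ge0}$ and the extra point $V$ are i.i.d.\ with law $\mu$. Let $R_k$ be the subtree spanned by $V_0,\dots,V_k$. The tree is the completion of $\bigcup_kR_k$, and $\mu$ is the limit of the empirical measures of the sample. So $\cT$ is determined by the matrix $(d(V_i,V_j))_{i,j\ge0}$, and identities in law always refer to such matrices. Every point which is not a leaf belongs to some $R_k$. Points and measures on the skeleton are recorded through their traces on the arcs $\arc{V_i,V_j}$, identified with intervals.

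The \emph{spine} is the arc $\arc{V_0,V}$. Its length is $D$, and the \emph{height} of one of its points is the distance to $V_0$. The \emph{bush} at a branch point $b$ of the spine is the set of points whose projection on the spine is $b$, rooted at $b$. List the bushes in the order in which $V_1,V_2,\dots$ first visit them, and let $h_1,h_2,\dots$ be the heights of their roots. We say that $\cT$ has an \emph{exchangeable spine} if the variables $h_n/D$ are i.i.d.\ uniform on $(0,1)$, and independent of $D$ and of the bushes (taken with the sample points they contain).

\subsection{Inhomogeneous continuum random trees and $\bp$-trees}\label{sec:icrt}

Let $\bth=(\theta_i)_{i\ge0}$ satisfy $\theta_0\ge0$, $\theta_1\ge\theta_2\ge\dots\ge0$ and $0<\sum_i\theta_i^2<\infty$. Take independent Poisson processes: $\{(u_j,v_j)\}$ of intensity $\theta_0^2$ on $\{0\le v\le u\}$ and, for each $i\ge1$ with $\theta_i>0$, $\xi_{i,1}<\xi_{i,2}<\cdots$ of intensity $\theta_i$ on $\mathbb R_+$. The \emph{cutpoints} are the $u_j$, with \emph{joinpoint} $v_j$, and the $\xi_{i,j}$ for $j\ge2$, with joinpoint $\xi_{i,1}$. Sort them as $\eta_1<\eta_2<\cdots$. Starting from $[0,\eta_1]$, graft each interval $(\eta_k,\eta_{k+1}]$ by its left end at the joinpoint of $\eta_k$. This is the \emph{line-breaking construction}. Multiplying $\bth$ by $c$ divides the distances by $c$.

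Let $\bTh$ be the set of those $\bth$ for which $\theta_0>0$ or $\sum_i\theta_i=\infty$. For $\bth\in\bTh$, the points $0,\eta_1,\eta_2,\dots$ are distributed as the sample of a CRT \cite{Ald,AP}. This CRT is the ICRT of parameter $\bth$, and we denote its law by $\bP_{\bth}$. A \emph{mixture of ICRTs} is a CRT with law $\int \bP_{\bth}\,m(d\bth)$ for a probability measure $m$ on $\bTh$. With $b_i$ the branch point which comes from $\xi_{i,1}$, set
\[
\cL=\theta_0^2\,\ell+\sum_{i\ge1}\theta_i\,\delta_{b_i},
\qquad
\Phi_{\bth}(t)=\theta_0^2\,t+\sum_{i\ge1}\theta_i(1-e^{-\theta_it}).
\]
The measure $\cL$ is finite on each $R_k$ \cite[Lemma 5.1]{BW}. The definition of $\bTh$ ensures that $\cL$ charges every nontrivial arc and that $\Phi_{\bth}(t)\uparrow\infty$. The parameter can be read off the tree; compare \cite{AMP,Wang}.

\begin{lem}\label{lem:param}
Under $\bP_{\bth}$, almost surely $2k/\ell(R_k)^2\to\theta_0^2$. For each branch point $b$, the ratio $\deg(b,R_k)/\ell(R_k)$ tends to $\theta_i$ if $b=b_i$, and to $0$ if $b$ is none of the $b_i$.
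\end{lem}

\begin{proof}
We have $\ell(R_k)=\eta_k\to\infty$. The degree of $b_i$ in $R_k$ is $\#\{j:\xi_{i,j}\le\eta_k\}+O(1)$, and the other branch points have degree $3$. This gives the second claim. The number of cutpoints in $[0,r]$ has mean $\theta_0^2r^2/2+\sum_{i\ge1}(e^{-\theta_ir}-1+\theta_ir)=\theta_0^2r^2/2+o(r^2)$. Its variance is at most $r^2\sum_{i\ge0}\theta_i^2$, because $((n-1)^+)^2\le n(n-1)$. Chebyshev's inequality, the Borel--Cantelli lemma along the integers and monotonicity give the first claim.
\end{proof}

So there are measurable functions $\bth(\cT)$ and $\cL(\cT)$ of the tree which agree with $\bth$ and $\cL$ under every $\bP_{\bth}$. For a mixture, the conditional law of $\cT$ given $\bth(\cT)$ is $\bP_{\bth(\cT)}$.

If $\bp$ is a probability measure with finite support, an (unrooted) \emph{$\bp$-tree} is a random tree on this support which takes each value with probability proportional to $\prod_up_u^{\deg(u)-1}$.

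\begin{prop}[Camarri and Pitman \cite{CP}]\label{prop:CP}
Let $\bp^n=(p^n_1\ge p^n_2\ge\cdots)$ be such that $\sigma_n=(\sum_i(p_i^n)^2)^{1/2}\to0$ and $p_i^n/\sigma_n\to\theta_i$ for each $i\ge1$. Set $\theta_0^2=1-\sum_{i\ge1}\theta_i^2$. Then $\sigma_n$ times the matrix of distances between i.i.d.\ $\bp^n$-vertices of a $\bp^n$-tree converges, in finite-dimensional distributions, to the matrix of $0,\eta_1,\eta_2,\dots$ in the line-breaking construction. This holds whether or not $\bth\in\bTh$.
\end{prop}

\subsection{L\'evy trees}

Consider a branching mechanism
\[
\psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}(e^{-\lambda r}-1+\lambda r)\,\Pi(dr),
\]
with $\alpha,\beta\ge0$ and $\int(r\wedge r^2)\Pi(dr)<\infty$, and assume that $\int^\infty d\lambda/\psi(\lambda)<\infty$. Let $\bN$ be the excursion measure of the $\psi$-L\'evy tree \cite{DL02,DL05}. This is a rooted compact tree with a mass measure $\sigma\mu$, where $\sigma$ is the total mass and $(\cT,d,\mu)$ is a continuum tree. Its branch points have degree $3$ or $\infty$, and each one of infinite degree has a size $\Delta_b>0$. We have $\bN[1-e^{-\lambda\sigma}]=\psi^{-1}(\lambda)$. We use three further facts.

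\begin{enumerate}[(L1)]
\item The measure $\bN$ is invariant under re-rooting at a point of law $\mu$ (\cite[Proposition 4.8]{DL05} and \cite{DL09}). We may thus take the root as $V_0$.
\item Under $\sigma\bN$ and given $D$, the bushes of the spine and their heights form a Poisson process with intensity $dh\otimes\big(2\beta\bN+\int r\,\Pi(dr)\,\bN_r\big)$, $h\in[0,D]$. Here $\bN_r$ is the law of the bush obtained by joining at their roots the atoms of a Poisson process of intensity $r\bN$, and the root of such a bush has size $r$ (\cite[Theorems 4.5 and 4.7]{DL05} and \cite[Theorem 2.1]{AD}).
\item Mark the tree at the points of a Poisson process of intensity $\lambda\sigma\mu$, and let $q=\psi^{-1}(\lambda)$. Given that there is a mark, the tree spanned by the root and the marks is a Galton--Watson tree with independent exponential edge lengths of rate $\psi'(q)$, in which an individual has no child with probability $\lambda/(q\psi'(q))$ \cite[Theorem 3.2.1]{DL02}.
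\end{enumerate}

\subsection{Cuts and fragments}

A \emph{cut measure} on a CRT is a random measure $\Lambda$ on $\cT$ which gives no mass to the leaves, charges every nontrivial arc, and is finite on each $R_k$. The sample is conditionally independent of $\Lambda$. Examples are $\ell$ and, for a mixture of ICRTs, $\cL$. Given all this, take a Poisson process of intensity $dt\otimes\Lambda(dx)$. A point $x$ which is hit is a \emph{cut}. Its \emph{time} $t_x$ is the time of the first hit, and its \emph{weight} is $\Lambda(\{x\})$. Distinct cuts have distinct times.

Let $N_t(u,v)$ be the number of cuts in $\arc{u,v}$ with time at most $t$, and let $\tau(u,v)$ be the time of the first cut in $\arc{u,v}$, or $\infty$ if there is none. Clearly
\begin{equation}\label{eq:ultra}
\tau(u,w)\ge\min\{\tau(u,v),\tau(v,w)\}.
\end{equation}
The \emph{fragment} of $u$ at time $t$ is $\{v:\tau(u,v)>t\}$.

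\begin{lem}\label{lem:mass}
Almost surely, the fragments of $V$ and of the $V_i$ have positive mass at all times.
\end{lem}

\begin{proof}
Fix $t$. The spine has finitely many cuts at time $t$, so $V$ lies in the fragment of some branch point. There are countably many such fragments, and $V$ almost surely avoids those of mass zero. Since fragments decrease with time, it is enough to consider integer $t$.
\end{proof}

\section{Main results}\label{sec:results}

\subsection{The genealogy and the cut tree}

For $i\ne j$, let $x_{ij}$ be the first cut on $\arc{V_i,V_j}$, let $\tau_{ij}$ be its time and let $w_{ij}$ be its weight. We set $\tau_{ii}=\infty$. The \emph{genealogy} of the fragmentation is the array $\fG=(\tau_{ij},w_{ij})_{i\ne j}$.

The mass $\mu_i(t)$ of the fragment of $V_i$ is the asymptotic frequency of $\{j:\tau_{ij}>t\}$. Put $L^i_t=\int_0^t\mu_i(s)\,ds$. When the $L^i_\infty$ are finite, the \emph{cut tree} $\cut(\cT)$ is the complete real tree spanned by a root $\rho$ and by points $(U_i)_{i\ge0}$ such that
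\[
d(\rho,U_i)=L^i_\infty,\qquad d(U_i,U_j)=L^i_\infty+L^j_\infty-2L^i_{\tau_{ij}}.
\]
Its mass measure $\nu$ is the limit of the empirical measures of the $U_i$. The notation $\cut(\cT)$ will always refer to the cut measure $\cL$. The following is the result that we extend. It is stated in \cite{BW} for $\sum_i\theta_i^2=1$, and the general case follows by scaling.

\begin{thm}[{Broutin and Wang \cite[Theorems 3.4 and 3.5]{BW}}]\label{thm:BW}
If $\cT$ has law $\bP_{\bth}$, then $(\rho,U_0,U_1,\dots)$ is distributed as the sample of a CRT of law $\bP_{\bth}$. In particular $\cut(\cT)\eqd\cT$.
\end{thm}

\subsection{Reversing the cutting procedure}\label{sec:reverse}

We describe the shuffle in terms of $\fG$, so that it makes sense for any CRT and any cut measure. A point $u\in\cT$ is located in the genealogy by its \emph{profile}
\[
s(u)=(\tau(u,V_k))_{k\ge0}.
\]
Let $\kappa$ be the conditional law of $s(V)$ given the tree, the cuts and the sample. It is the limit of the empirical measures of the $s(V_i)$, hence a function of $\fG$. By Lemma~\ref{lem:mass}, $\kappa$-almost every profile is unbounded. For $y\ne z$, let $s(y,z)$ be the limit of $s(y')$ as $y'\to y$ along $\oarc{y,z}$. If $y$ is $V$ or one of the $V_i$, this is just $s(y)$.

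A \emph{block} is a set $C=C(i,j)=\{k:\tau_{ik}>\tau_{ij}\}$ with $i\ne j$. It lists the sample points in one of the fragments created by the cut $x_{ij}$. The block determines this cut $x_C=x_{ij}$, since $\tau_{ij}=\max_{k\notin C}\tau_{ik}$. Let $\kappa_C$ be $\kappa$ conditioned on $\{s:s_i>\tau_{ij}\}$, an event which has positive mass and depends only on $C$. The \emph{signpost} of $C$ is
\[
s_C=s(x_C,V_i),\qquad i\in C.
\]
It is the profile of the loose end which the cut leaves in this fragment.

Following \cite{BW2,ADG}, signposts are used to define the \emph{route} between two unbounded profiles $s$ and $s'$. Let $t=\sup_k\min\{s_k,s'_k\}$, and choose $k,l$ such that $s_k>t$ and $s'_l>t$. The route from $s$ to $s'$ is, recursively, the route from $s$ to $s_{C(k,l)}$, followed by one \emph{step} of time $t$ and weight $w_{kl}$, followed by the route from $s_{C(l,k)}$ to $s'$. We shall see in Lemma~\ref{lem:route} that the route from $s(V_i)$ to $s(V_j)$ lists the cuts of $\arc{V_i,V_j}$.

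We say that the cutting is \emph{reversible} if the following two properties hold.
\begin{itemize}
\item[(U)] Given $\fG$, the signposts are independent, and $s_C$ has law $\kappa_C$ for each block $C$.
\item[(M)] There is a positive function $\Phi$, measurable with respect to $\fG$, such that almost surely $N_t(V_i,V_j)/\Phi(t)\to d(V_i,V_j)$ as $t\to\infty$, for all $i,j$.
\end{itemize}
In that case the shuffle undoes the cutting: one draws the signposts as in (U), follows the routes, and measures distances by counting steps.

\begin{thm}\label{thm:main}
For a continuum random tree $\cT$, the following are equivalent:
\begin{enumerate}[i)]
\item $\cT$ is a mixture of ICRTs;
\item $\cT$ has an exchangeable spine;
\item the cutting of $\cT$ is reversible for some cut measure.
\end{enumerate}
When they hold, the cutting is reversible for $\cL$, with $\Phi=\Phi_{\bth(\cT)}$, and for $\ell$, with $\Phi(t)=t$.
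\end{thm}

For the measure $\cL$, the shuffle can be performed on the cut tree itself. Let $\cG$ be a mixture of ICRTs with mass measure $\nu$, rooted at a $\nu$-point $\rho$. Write $\Sub(\cG,y)$ for the subtree above $y$, and $u\wedge v$ for the most recent common ancestor of $u$ and $v$. Set
\[
\tau_{\cG}(b)=\int_{\arc{\rho,b}}\frac{\ell(dy)}{\nu(\Sub(\cG,y))}.
\]
A \emph{branch} is a component of $\cG\setminus\{b\}$ which does not contain $\rho$, where $b$ is a branch point. In each branch $B$, draw independently a leaf $A_B$ of law $\nu(\cdot\,|B)$. Given two leaves $u$ and $v$, visit $u\wedge v$, and repeat with the pairs $(u,A_B)$ and $(A_{B'},v)$, where $B\ni u$ and $B'\ni v$ are the branches at $u\wedge v$. For a sample $(U_i)$ of $\cG$, the tree $\shuff(\cG)$ is defined by the distances
\begin{equation}\label{eq:shuff}
\lim_{t\to\infty}\frac{\#\{b\text{ visited from the pair }(U_i,U_j):\ \tau_{\cG}(b)\le t\}}{\Phi_{\bth(\cG)}(t)},\qquad i\ne j.
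\end{equation}

\begin{cor}\label{cor:dual}
Let $\cT$ be a mixture of ICRTs. Then the limits \eqref{eq:shuff} exist almost surely and define a CRT, and
\[
(\cT,\cut(\cT))\eqd(\shuff(\cT),\cT),
\]
where on the right-hand side $\cT$ is rooted at a $\mu$-point. Moreover, $\cT$, its cuts and their times are almost surely determined by $\cut(\cT)$, its sample $(U_i)$ and the signposts.
\end{cor}

\subsection{Cutting down a L\'evy tree}

The pruning measure of a L\'evy tree is $2\beta\ell+\sum_b\Delta_b\delta_b$; see \cite{AD}. To define the cut tree, one cuts according to this measure and computes the $L^i_t$ with the mass measure $\sigma\mu$.

\begin{thm}\label{thm:levy}
Under $\bN$, given $\sigma$ and the sizes $\Delta_1\ge\Delta_2\ge\cdots$ of the branch points of infinite degree, $(\cT,d,\mu)$ is an ICRT with
\[
\theta_0^2=2\beta/\sigma,\qquad\theta_i=\Delta_i/\sigma\quad(i\ge1),
\]
and the pruning measure is $\sigma\cL$. The cut tree, equipped with the measure $\sigma\nu$, is distributed according to $\bN$, and the conclusions of Corollary~\ref{cor:dual} hold under $\bN$.
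\end{thm}

\subsection{Iterating the cutting procedure}

Together with the signposts, the cut tree determines $\cT$. Without them, nothing but the parameter can be recovered with certainty.

\begin{thm}\label{thm:common}
Let $\cT$ be a mixture of ICRTs.
\begin{enumerate}[a)]
\item If $f$ and $g$ are real measurable functions with $f(\cT)=g(\cut(\cT))$ almost surely, then $f(\cT)$ is almost surely a function of $\bth(\cT)$.
\item A law which is invariant under $\cut$ and absolutely continuous with respect to the law of $\cT$ is a mixture of ICRTs.
\end{enumerate}
\end{thm}

Consider the Markov chain $\cT_{n+1}=\cut(\cT_n)$ on unrooted trees, with fresh cuts at each step.

\begin{thm}\label{thm:mix}
For every $\bth\in\bTh$, the shift of the stationary chain $(\cT_n)_{n\in\mathbb Z}$ with marginal $\bP_{\bth}$ is a Kolmogorov automorphism. In particular, it is mixing of all orders, and:
\begin{enumerate}[a)]
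\item if the law of $\cT_0$ is absolutely continuous with respect to $\bP_{\bth}$, then $\P(\cT_n\in A)\to\bP_{\bth}(A)$ for every measurable set $A$;
\item for $\bP_{\bth}$-almost every starting tree, $\frac1n\sum_{k<n}\delta_{\cT_k}$ converges weakly to $\bP_{\bth}$ almost surely.
\end{enumerate}
\end{thm}

\noindent\textbf{Remarks.}
\textbf{i.}\ The main new assertions are that each of ii) and iii) implies i) in Theorem~\ref{thm:main}, and Theorems~\ref{thm:common} and~\ref{thm:mix}. For a fixed parameter, Corollary~\ref{cor:dual} is the duality predicted in \cite{BW}. It is proved in \cite{BW2,ADG} for Brownian and stable trees, and the reconstruction of general ICRTs is the subject of \cite{BHW}. We claim no priority for it, nor for the idea of measuring an arc by counting its cuts. We give a short proof because the same argument yields the converse.

\textbf{ii.}\ That L\'evy trees are mixtures of ICRTs was asserted by Aldous, Miermont and Pitman \cite{AMP}. It was proved by Blanc-Renaudie \cite{BR} for L\'evy trees which are Gromov--Prokhorov limits of Galton--Watson trees, and by Wang \cite{Wang} for stable trees. Our proof is different, and identifies the parameter and the cut measure for every $\psi$. The extension of \cite{BM} to L\'evy trees was suggested in \cite{AD}. In the spirit of Theorem~\ref{thm:main}, Haas, Pitman and Winkel \cite{HPW} characterized the stable trees among fragmentation trees by their invariance under re-rooting.

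\textbf{iii.}\ Property (M) cannot be omitted from iii). If one changes the metric while keeping $\mu$, $\Lambda$ and the topology, then (U) is unaffected. But in an exchangeable spine, $h_n/D$ is the frequency of the bushes below the $n$-th one, so the lengths along the spine are determined up to a common factor.

\textbf{iv.}\ Two questions remain open. We do not know whether a CRT which is merely distributed as its cut tree, say for the cut measure $\ell$, must be a mixture of ICRTs. Nor do we know whether the averaging in Theorem~\ref{thm:mix}\,b) can be removed, that is, whether the law of $\cT_n$ converges for almost every starting tree.

\section{Flipping the spine}\label{sec:flip}

\subsection{An overview of the proof}

Let $x\in\oarc{V_0,V}$ have height $h$, and let $S$ be the component of $\cT\setminus\{x\}$ which contains $V$. The \emph{flip at $x$} reverses the segment $\oarc{x,V}$: a point of the spine at height $h'\in(h,D)$ is moved to height $D+h-h'$, together with its bush. Equivalently, $S$ is detached and then glued back to $x$ by the point $V$, and its loose end becomes the new $V$. The measures, the cuts and the sample points are carried along. This is a version of the prune and regraft moves of Evans and Winter \cite{EW}.

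We say that $\cT$ is \emph{flip-invariant} if, for $X$ uniform on the spine, the flip at $X$ preserves the law of $(\cT,(V_i),V,X)$. Theorem~\ref{thm:main} is a consequence of three propositions.

\begin{prop}\label{prop:direct}
Under $\bP_{\bth}$ the spine is exchangeable. The cutting satisfies \textup{(U)} and \textup{(M)} for $\cL$, with $\Phi=\Phi_{\bth}$, and for $\ell$, with $\Phi(t)=t$.
\end{prop}

\begin{prop}\label{prop:toflip}
If the cutting of a CRT is reversible for some cut measure, then the CRT is flip-invariant.
\end{prop}

\begin{prop}\label{prop:mixture}
A flip-invariant CRT is a mixture of ICRTs.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume i), and apply Proposition~\ref{prop:direct} conditionally on $\bth(\cT)$. The conditional laws prescribed in ii) and in (U) do not involve the parameter, so both properties also hold without this conditioning. For the measure $\cL$, Theorem~\ref{thm:BW} gives $\bth(\cT)=\bth(\cut(\cT))$, so $\Phi_{\bth(\cT)}$ is a function of $\fG$. This proves ii), iii) and the last assertion.

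Conversely, ii) implies flip-invariance, because reflecting $(h,D)$ preserves the uniform law on $(0,D)$. By Proposition~\ref{prop:toflip}, so does iii). In both cases Proposition~\ref{prop:mixture} gives i).
\end{proof}

\subsection{Routes, signposts and the first cut}

In this part the CRT and the cut measure are arbitrary. The first two lemmas are deterministic.

\begin{lem}\label{lem:route}
Suppose that $s(V)$ and all the signposts are unbounded, and let $u\neq v$ be two points among $V,V_0,V_1,\dots$ Then the steps of the route from $s(u)$ to $s(v)$ are the cuts of $\arc{u,v}$, in their order along the arc, with their times and weights.
\end{lem}

\begin{proof}
Consider a subarc $\oarc{y,z}$ for which $s=s(y,z)$ and $s'=s(z,y)$ are unbounded. Let $x$ be its first cut, and $t=t_x$. For $y'\in\oarc{y,x}$ and $z'\in\oarc{x,z}$ we have $\tau(y',z')=t$. So \eqref{eq:ultra} gives $\min\{s_k,s'_k\}\le t$ for all $k$.

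Now take $k,l$ with $s_k>t$ and $s'_l>t$. If $y'$ and $z'$ are close to $y$ and $z$, then $\tau(y',V_k)>t$ and $\tau(z',V_l)>t$. Hence $s'_k=\tau_{kl}=t$ and $x_{kl}=x$. Moreover, $V_k$ lies on the same side of $x$ as $y$, and $V_l$ on the same side as $z$. Thus the step inserted between $s$ and $s'$ is the cut $x$, and $s_{C(k,l)}=s(x,y)$, $s_{C(l,k)}=s(x,z)$. The recursion therefore continues with the arcs $\oarc{y,x}$ and $\oarc{x,z}$. A cut of time $t$ is reached after at most $N_t(u,v)$ levels of recursion.
\end{proof}

Let $x$ be the first cut on the spine. By Lemma~\ref{lem:mass}, the fragment of $V$ at time $t_x$ contains a sample point $V_i$. We call $C_V=C(i,0)$ the \emph{block of $V$}. Its cut is $x$.

\begin{lem}\label{lem:swap}
The flip at the first cut of the spine exchanges $s(V)$ and $s_{C_V}$. It leaves $\fG$, the block $C_V$ and all the other signposts unchanged.
\end{lem}

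\begin{proof}
Consider two points $u,v\ne V$. If both are in $S$, or both outside $S$, the flip does not affect $\arc{u,v}$. Otherwise $\arc{u,v}$ contains $x$, and the flip replaces one portion of $\oarc{x,V}$ by another. All the cuts in these portions come after $x$, so the first cut of $\arc{u,v}$ stays the same. Hence $\fG$, the cuts $x_C$, and the profiles of all points other than $V$ are unchanged.

It remains to see from which direction $x_C$ is approached in the definition of $s_C$, for $C=C(k,l)$. If $x_C$ is cut after $x$, then $\arc{V_k,V_l}$ avoids $x$ and is not affected. If $x_C$ is cut before $x$, then it lies off the spine, and the direction from $x_C$ to $V_k$ does not change. If $x_C=x$ and $C\ne C_V$, then $V_k\notin S$, and again the direction does not change. Finally, $s_{C_V}$ and $s(V)$ are the limits of the profile at the two ends of $\oarc{x,V}$, and the flip exchanges these ends. Since $\oarc{x,V}$ has no cut at time $t_x$, both ends belong to the same block.
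\end{proof}

\begin{lem}\label{lem:U}
Property \textup{(U)} holds if and only if the flip at the first cut of the spine preserves the law of $(\fG,(s_C)_C,s(V))$.
\end{lem}

\begin{proof}
Given $\fG$ and the signposts, $s(V)$ has law $\kappa$. For a block $C=C(i,0)$, the event $\{C_V=C\}$ is $\{\tau(V,V_i)>\tau_{i0}\}$. It has conditional probability $m_C=\mu_i(\tau_{i0})>0$, and on this event $s(V)$ has conditional law $\kappa_C$.

Assume (U). Given $\fG$ and $C_V=C$, the profiles $s(V)$ and $s_C$ are then i.i.d.\ and independent of the other signposts. Exchanging them preserves the law, and Lemma~\ref{lem:swap} gives the invariance.

Conversely, assume the invariance. Let $C=C(i,0)$ and let $Z$ consist of $\fG$ and the signposts of the blocks other than $C$. By Lemma~\ref{lem:swap}, for bounded measurable $F$ and $g$,
\[
\E\big[F(Z)g(s_C)\I{C_V=C}\big]=\E\big[F(Z)g(s(V))\I{C_V=C}\big].
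\]
In other words, $\E[F(Z)m_C\,g(s_C)]=\E[F(Z)m_C\,\kappa_C(g)]$. As $m_C$ is a positive function of $Z$, the conditional law of $s_C$ given $Z$ is $\kappa_C$. By exchangeability of the sample, this holds for every block $C(i,j)$. So, given $\fG$, each signpost has the required law and is independent of the family of all the others. This is (U).
\end{proof}

\subsection{The direct implication: Proof of Proposition~\ref{prop:direct}}

Use the line-breaking construction, with $V_0=0$, $V=\eta_1$ and $V_k=\eta_{k+1}$ for $k\ge1$. Condition on the cutpoints and on the process to which each of them belongs. The joinpoints $\xi_{i,1}$ and $v_j$ are then independent, and uniform on $[0,\xi_{i,2}]$ and $[0,u_j]$ respectively. Each of these intervals contains $[0,\eta_1]$. Condition further on which joinpoints fall in $[0,\eta_1]$, and on the positions of the others. This determines $D$, the bushes, their sample points, and the restriction of $\cL$ to each bush. The heights of the bushes are still i.i.d.\ uniform on $(0,D)$. So the spine is exchangeable.

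Now cut according to $\cL$ or $\ell$, and include in each bush the cuts that it carries, possibly at its root. The remaining cuts of the spine come from a constant multiple of $\ell$. Given $D$ and their times, their heights are i.i.d.\ uniform as well. The spine thus carries a countable family of marks, namely the bushes and these cuts, at i.i.d.\ uniform heights which are independent of the marks given $D$. The marks alone determine which of them holds the first cut. Given its height $h$, the reflection of $(h,D)$ preserves the law of the other heights. So the flip at the first cut preserves the law of the whole configuration, and (U) follows from Lemma~\ref{lem:U}.

For $\ell$, property (M) is the law of large numbers for a Poisson process. For $\cL$, let $Z(t,r)$ be the number of cuts made by time $t$ in the part $[0,r]$ of the half-line. It is the sum of a Poisson variable of mean $\theta_0^2rt$ and of Bernoulli variables of means $(1-e^{-\theta_ir})(1-e^{-\theta_it})$, all independent. Therefore
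\[
|\E Z(t,r)-r\Phi_{\bth}(t)|\le\frac{r^2}2\sum_{i\ge1}\theta_i^2,\qquad\operatorname{Var}Z(t,r)\le\E Z(t,r).
\]
Along the times $t_n$ defined by $\Phi_{\bth}(t_n)=n^2$, Chebyshev's inequality and the Borel--Cantelli lemma give $Z(t_n,r)/n^2\to r$ almost surely. By monotonicity in $t$ and $r$, almost surely $Z(t,r)/\Phi_{\bth}(t)\to r$ for all $r$. Each arc $\arc{V_i,V_j}$ is a finite union of intervals of the half-line, and (M) follows. \qed

\subsection{From signposts to flips: Proof of Proposition~\ref{prop:toflip}}\label{sec:toflip}

We first extend (M). By exchangeability, $N_t(V_i,V)/N_t(V_0,V_1)\to d(V_i,V)/d(V_0,V_1)$, so (M) also holds with $V$ among the points. Every nontrivial arc contains infinitely many cuts, so $\Phi(t)\to\infty$. If $b$ is the branch point of three points $u,v,w$ among $V,V_0,V_1,\dots$, then
\[
2N_t(u,b)=N_t(u,v)+N_t(u,w)-N_t(v,w)+O(1).
\]
Branch points are dense in every arc. By monotonicity, almost surely
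\begin{equation}\label{eq:lln}
N_t(y,z)/\Phi(t)\longrightarrow d(y,z)\quad\text{for every subarc $\arc{y,z}$ of such an arc $\arc{u,v}$.}
\end{equation}

Next, the whole configuration can be computed from $(\fG,(s_C),s(V))$. By (U) the signposts are unbounded, so Lemma~\ref{lem:route} provides the ordered list of the cuts on each arc $\arc{u,v}$, with their times and weights. By \eqref{eq:lln}, this list gives the length of the arc and the positions of the cuts. The atoms of $\Lambda$ are the cuts of positive weight. The diffuse part of $\Lambda$ gives to a subarc the limit of $t^{-1}$ times the number of its cuts of weight zero and time at most $t$.

The same computation is valid after the flip at the first cut of the spine. Indeed, by Lemma~\ref{lem:swap} the flip only exchanges two unbounded profiles and does not change $\Phi$. Also, each arc of the flipped tree is made of finitely many subarcs of the original one, so the two laws of large numbers persist. By Lemma~\ref{lem:U}, we conclude that this flip preserves the law of $(\omega,x)$, where $\omega=(\cT,\Lambda,(V_i),V)$ and $x$ is the first cut.

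Write $\omega^x$ for $\omega$ flipped at $x$, and identify $x$ with its height. Given $\omega$, the law of the first cut is the restriction of $\Lambda$ to the spine, divided by $\Lambda(\arc{V_0,V})$. This total mass is not changed by flips. Hence, for all measurable $F\ge0$,
\begin{equation}\label{eq:palm}
\E\int_{\arc{V_0,V}}F(\omega^x,x)\,\Lambda(dx)=\E\int_{\arc{V_0,V}}F(\omega,x)\,\Lambda(dx).
\end{equation}

It remains to replace $\Lambda$ by $\ell$. On the event $\{N_t(V_0,V)\ge1\}$, let $X_t$ be chosen uniformly among the cuts made on the spine by time $t$. Use independence for the atoms of $\Lambda$ and the Mecke formula for its diffuse part. Given $\omega$, the sub-probability law of $X_t$ is then $g_t(\omega,x)\Lambda(dx)$ on the spine, with
\[
g_t(\omega,x)=\frac{1-e^{-t\Lambda(\{x\})}}{\Lambda(\{x\})}\;\E\Big[\frac1{1+N^x}\,\Big|\,\omega\Big].
\]
Here the first factor is read as $t$ when $\Lambda(\{x\})=0$, and $N^x$ counts the cuts made by time $t$ on the spine deprived of $x$. The law of $N^x$ depends only on the diffuse mass of the spine and on the weights of its other atoms. So $g_t(\omega^x,x)=g_t(\omega,x)$, and \eqref{eq:palm} yields
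\begin{equation}\label{eq:Xt}
\E\big[F(\omega^{X_t},X_t);\,N_t(V_0,V)\ge1\big]=\E\big[F(\omega,X_t);\,N_t(V_0,V)\ge1\big].
\end{equation}

Take for $F$ a bounded continuous function of $x$ and of finitely many distances between $V,V_0,V_1,\dots$ Then $x\mapsto F(\omega^x,x)$ has finitely many discontinuities. By \eqref{eq:lln}, the law of $X_t$ given $\omega$ and the cuts converges almost surely to the uniform law on the spine. Letting $t\to\infty$ in \eqref{eq:Xt} proves flip-invariance. \qed

\subsection{Shuffling the cut tree: Proof of Corollary~\ref{cor:dual}}

Let $\cG=\cut(\cT)$. By Theorem~\ref{thm:BW}, it is distributed as $\cT$ rooted at a $\mu$-point, the $U_i$ form a sample of it, and $\bth(\cG)=\bth(\cT)$.

As in \cite{ADG}, the times of the cuts can be read off $\cG$. By Lemma~\ref{lem:mass}, $t\mapsto L^i_t$ is strictly increasing. So the point $y\in\arc{\rho,U_i}$ at distance $L^i_t$ from $\rho$ is an ancestor of $U_j$ if and only if $\tau_{ij}\ge t$. Thus $\nu(\Sub(\cG,y))=\mu_i(t)$ for all but countably many $t$. A change of variables gives $\tau_{\cG}(y)=t$, and in particular $\tau_{\cG}(U_i\wedge U_j)=\tau_{ij}$.

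Consequently, $B\mapsto\{k:U_k\in B\}$ is a bijection from the branches to the blocks. Assign to a leaf $u$ of $\cG$ the profile $(\tau_{\cG}(u\wedge U_k))_{k\ge0}$. This map sends $U_i$ to $s(V_i)$. Hence it sends $\nu$ to $\kappa$, and $\nu(\cdot\,|B)$ to $\kappa_C$ for the block $C$ of $B$. It also turns the recursion which defines \eqref{eq:shuff} into the route of Section~\ref{sec:reverse}.

By (U), the profiles of the leaves $A_B$ have the same joint law with $(\cG,(U_i))$ as the true signposts. With the true signposts, Lemma~\ref{lem:route} and (M) show that \eqref{eq:shuff} equals $d(V_i,V_j)$. Therefore $(\shuff(\cG),\cG)\eqd(\cT,\cG)$, which is the claimed identity. The positions and times of the cuts are recovered as in Section~\ref{sec:toflip}, where the weights were only needed to recover $\Lambda$. \qed

\section{Cutting down a L\'evy tree: Proof of Theorem~\ref{thm:levy}}\label{sec:levy}

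Let $I$ be a Borel set with $0<\bN(\sigma\in I)<\infty$, and take the root as $V_0$ by (L1). By (L2), under $\sigma\bN$ the heights of the bushes are i.i.d.\ uniform, given $D$ and the unordered collection of the bushes. The total mass $\sigma$ is a function of this collection, so the same is true after multiplying the measure by $\sigma^{-1}\I{\sigma\in I}$. The order in which the sample visits the bushes does not depend on the heights. Hence $\cT$ has an exchangeable spine under $\bN(\cdot\,|\,\sigma\in I)$, and by Theorem~\ref{thm:main} it is a mixture of ICRTs. Since $I$ is arbitrary, the conditional law of $(\cT,d,\mu)$ given $\sigma$ and $\bth(\cT)$ is $\bP_{\bth(\cT)}$.

We now compute $\bth(\cT)$ by means of Lemma~\ref{lem:param}. Given $\cT$, let $(K_\lambda)_{\lambda\ge0}$ be a Poisson process of rate $\sigma$, independent of the sample. Then $V_1,\dots,V_{K_\lambda}$ are marks as in (L3), and $K_\lambda/\lambda\to\sigma$ as $\lambda\to\infty$. Write $q=\psi^{-1}(\lambda)$ and $R^\lambda=R_{K_\lambda}$.

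Explore the edges of $R^\lambda$ in depth-first order. By (L3), the lengths explored between successive leaves are independent exponential variables of mean $q/\lambda$, and the exploration ends at the $K_\lambda$-th leaf. So under $\bN(\cdot\,|\,K_\lambda\ge1)$ we can write $\ell(R^\lambda)=(q/\lambda)S_{K_\lambda}$, where $(S_n)$ is a random walk with standard exponential steps. For $\delta,\epsilon>0$,
\[
\bN\Big(K_\lambda\ge\delta\lambda,\ \Big|\frac{\lambda\,\ell(R^\lambda)}{qK_\lambda}-1\Big|>\epsilon\Big)\le q\sum_{n\ge\delta\lambda}\P(|S_n/n-1|>\epsilon),
\]
because $\bN(K_\lambda\ge1)=q$. The sum is exponentially small in $\lambda$, while $q\le\lambda$ for large $\lambda$. It follows that $\ell(R^\lambda)/q\to\sigma$ in $\bN$-measure on $\{\sigma>2\delta\}$, for every $\delta>0$. Hence
\[
\theta_0^2=\lim_{\lambda\to\infty}\frac{2K_\lambda}{\ell(R^\lambda)^2}=\frac2\sigma\lim_{q\to\infty}\frac{\psi(q)}{q^2}=\frac{2\beta}\sigma .
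\]

Consider next a branch point $b$ of the spine with size $\Delta_b=r$. By (L2), the number of subtrees of its bush which contain a mark is Poisson with mean $r\bN[1-e^{-\lambda\sigma}]=rq$. As a function of $q$, it is a Poisson process of rate $r$. So $\deg(b,R^\lambda)/q\to\Delta_b$ almost everywhere. Every branch point lies on the spine with positive conditional probability, so this holds for all branch points of infinite degree. Thus $\deg(b,R^\lambda)/\ell(R^\lambda)\to\Delta_b/\sigma$. This identifies $\bth(\cT)$, and shows that the pruning measure is $\sigma\cL$.

Finally, replacing $(\mu,\cL)$ by $(\sigma\mu,\sigma\cL)$ multiplies the masses by $\sigma$ and divides the times by $\sigma$. The distances in the cut tree are therefore unchanged. The last assertions follow from Theorem~\ref{thm:BW} and Corollary~\ref{cor:dual}, applied conditionally on $\sigma$, together with (L1). \qed

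\section{Iterating the cutting procedure}\label{sec:iterate}

\begin{proof}[Proof of Theorem~\ref{thm:common}]
a) Let $J$ be a Borel set such that $A=\{f(\cT)\in J\}$ has positive probability, and work under $\P(\cdot\,|A)$. Since $A$ depends only on $\cT$, the sample is still i.i.d.\ and the cuts still come from a Poisson process of intensity $dt\otimes\cL$. Since $A$ agrees up to a null set with an event of $\fG$, the conditional law of the signposts given $\fG$ is unchanged, and (U) still holds. Property (M) is an almost sure statement, so it holds as well.

By Theorem~\ref{thm:main}, $\cT$ is a mixture of ICRTs under $\P(\cdot\,|A)$. Its conditional law given $\bth(\cT)$ is then $\bP_{\bth(\cT)}$. As $f(\cT)\in J$ almost surely under this measure, we get $\bP_{\bth(\cT)}(f\in J)=1$ almost surely on $A$. This says that $\P(A\,|\,\bth(\cT))=1$ on $A$. So $A$ is measurable with respect to $\bth(\cT)$, up to a null set.

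b) Let $h$ be the density of the invariant law with respect to the law of $\cT$. Invariance and Theorem~\ref{thm:BW} give $\E[h(\cT)\,|\cut(\cT)]=h(\cut(\cT))$. The variables $h(\cT)$ and $h(\cut(\cT))$ have the same law. The equality case of Jensen's inequality for $x\mapsto\sqrt{1+x^2}$ shows that they are almost surely equal. By a), $h$ is a function of $\bth(\cT)$, so the invariant law is a mixture.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
We use two parts of the Rokhlin--Sinai theory \cite[Sections 12 and 13]{Rok}. First, let $\mathcal A$ be a $\sigma$-field whose images under the shift increase and generate everything. Then the Pinsker $\sigma$-field is contained, up to null sets, in each of these images. Second, a system whose Pinsker $\sigma$-field is trivial is a Kolmogorov automorphism, and is mixing of all orders.

Apply the first statement to the shift and to its inverse, which have the same Pinsker $\sigma$-field. An event $A$ of this $\sigma$-field belongs, for each $n$, both to $\sigma(\cT_k,k\le n)$ and to $\sigma(\cT_k,k\ge n)$. By the Markov property, $A$ is conditionally independent of itself given $\cT_n$, so its indicator is a function of $\cT_n$. Taking $n=0$ and $n=1$, Theorem~\ref{thm:common}\,a) shows that $A$ is trivial. Hence the shift is a Kolmogorov automorphism.

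If the initial law has density $h$, then $\P(\cT_n\in A)$ equals the expectation of $h(\cT_0)\I{\cT_n\in A}$ for the stationary chain. By mixing, this converges to $\bP_{\bth}(A)$, which is a). Assertion b) is Birkhoff's theorem, applied to a countable convergence-determining family of functions for the Gromov--Prokhorov topology.
\end{proof}

\section{Flip-invariant trees: Proof of Proposition~\ref{prop:mixture}}\label{sec:ptree}

We cut a flip-invariant CRT according to its length measure, and show that the fragments are assembled as a $\bp$-tree. Proposition~\ref{prop:CP} then identifies the CRT. The strategy is close to the one by which Aldous and Pitman \cite{AP} describe the entrance boundary of the additive coalescent.

Fix $t>0$, take $\Lambda=\ell$, and consider only the cuts made by time $t$. Almost surely, none of them is a branch point. A branch point $b$ remains connected to a given point within distance $\epsilon$ with probability at least $e^{-t\epsilon}$, and the ball of radius $\epsilon$ around $b$ has positive mass. So the fragment of $b$ has positive mass with probability at least $e^{-t\epsilon}$ for every $\epsilon$, hence almost surely. It follows that each cut separates two fragments of positive mass.

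List the fragments of positive mass as $F_0,F_1,\dots$, in the order in which $V_1,V_2,\dots$ first visit them, and let $p_n=\mu(F_n)$. By Lemma~\ref{lem:mass}, $\sum_np_n=1$. We write as if there were infinitely many fragments; otherwise all indices are restricted to the existing ones. With the cuts as edges, the indices form a tree $Q$, in which the distance between the fragments of two sample points $u,v$ is $N_t(u,v)$. Root $Q$ at $0$, and let $\pa(n)$ be the parent of $n\ge1$. We count $n$ among its own descendants.

\begin{lem}\label{lem:gibbs}
Let $n\ge1$. Given $\bp$ and $(\pa(m))_{m\ne n}$, the law of $\pa(n)$ is $\bp$ conditioned on the set of the vertices which are not descendants of $n$.
\end{lem}

\begin{proof}
The set of descendants of $n$ is a function of $(\pa(m))_{m\ne n}$. Fix $i,j$, and let $H\ge0$ be a function of $\bp$ and $(\pa(m))_{m\ne n}$ which vanishes if $i$ or $j$ is a descendant of $n$. The points $V_0$ and $V$ play no role in the definition of $Q$, so
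\[
\E\big[Hp_np_j\I{\pa(n)=i}\big]=\E\big[H\I{\pa(n)=i,\ V_0\in F_n,\ V\in F_j}\big].
\]
When the integrand on the right is nonzero, the cut between $F_n$ and its parent lies on the spine. By the Mecke formula, the right-hand side therefore equals
\[
t\,\E\int_{\arc{V_0,V}}H\,\I{x\text{ joins }F_n\text{ to its parent }F_i,\ V_0\in F_n,\ V\in F_j}\,\ell(dx),
\]
where the fragments and $H$ are computed after adding $x$ to the cuts.

Flips preserve $D$ and $\ell$, and hence the conditional law of the other cuts. By flip-invariance, we may thus flip at $x$ without changing this expectation. The flip preserves the fragments, their masses, their labels and all the parents except that of $n$. It attaches $F_n$ to $F_j$, and the new point $V$ belongs to $F_i$. So it exchanges the roles of $i$ and $j$, and
\[
\E\big[Hp_np_j\I{\pa(n)=i}\big]=\E\big[Hp_np_i\I{\pa(n)=j}\big].
\]
This proves the lemma.
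\end{proof}

Fix $M\ge1$. For each vertex $m$, let $a(m)$ be the first vertex of $\{0,\dots,M\}$ on the path from $m$ to the root, so that $a(m)=m$ if $m\le M$. Set $\tilde p_k=\sum_{m:\,a(m)=k}p_m$ for $0\le k\le M$. Let $\tilde Q$ be the tree on $\{0,\dots,M\}$ in which the parent of $n$ is $a(\pa(n))$.

\begin{lem}\label{lem:contract}
Given $\bp$ and $(\pa(m))_{m>M}$, the unrooted tree $\tilde Q$ is a $\tilde\bp$-tree.
\end{lem}

\begin{proof}
The conditioning determines $a$ and $\tilde\bp$. Call a vector $z=(z_1,\dots,z_M)$ admissible if $n\mapsto a(z_n)$ is the parent function of a tree on $\{0,\dots,M\}$ rooted at $0$. These are the vectors which complete $(\pa(m))_{m>M}$ into a tree rooted at $0$. Let $P(z)$ be the conditional probability that $(\pa(1),\dots,\pa(M))=z$.

By Lemma~\ref{lem:gibbs}, the ratio $P(z)/\prod_np_{z_n}$ takes the same value at two admissible vectors which differ in one coordinate. Replacing a coordinate by $0$ preserves admissibility, so every admissible vector is linked to $(0,\dots,0)$ by such changes. The ratio is therefore constant. Summing over $z$, the probability that $\tilde Q$ has parent function $y$ is proportional to
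\[
\prod_{n=1}^M\tilde p_{y_n}=\tilde p_0\prod_{k=0}^M\tilde p_k^{\,\deg(k)-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mixture}]
Take a new independent sample $(W_i)_{i\ge0}$ of $\cT$, and let $Y_i=a(m)$ if $W_i\in F_m$. Given $\tilde\bp$ and $\tilde Q$, the $Y_i$ are i.i.d.\ with law $\tilde\bp$. The subtree spanned by $W_0,\dots,W_k$ meets finitely many fragments. As soon as $M$ exceeds their labels, the distance between $Y_i$ and $Y_j$ in $\tilde Q$ is $N_t(W_i,W_j)$ for all $i,j\le k$. Moreover, $N_t(W_i,W_j)/t\to d(W_i,W_j)$ as $t\to\infty$.

Take $t=n$, and let $M=M_n$ grow fast enough. We obtain random probability vectors $\bp^n$ with finite support, which we rank in decreasing order, with the following property. If $d_n$ is the matrix of distances between i.i.d.\ $\bp^n$-vertices of a $\bp^n$-tree, then $d_n/n$ converges in finite-dimensional distributions to the distance matrix of $\cT$.

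Let $\sigma_n^2=\sum_i(p^n_i)^2$. Then $\E\sigma_n^2$ is the probability that two of the sampled vertices coincide. It tends to $0$ because $d(W_0,W_1)>0$. By compactness and Skorokhod's representation theorem, we may assume that along a subsequence, almost surely,
\[
\sigma_n\to0,\qquad n\sigma_n\to c\in[0,\infty],\qquad p^n_i/\sigma_n\to\theta_i\quad(i\ge1),
\]
where $c$ and the $\theta_i$ are random. Set $\theta_0^2=1-\sum_{i\ge1}\theta_i^2$, and apply Proposition~\ref{prop:CP} conditionally on these variables. The matrix $d_n/n=\sigma_nd_n/(n\sigma_n)$ converges to $1/c$ times the line-breaking matrix of parameter $\bth$. Since $0<d(W_0,W_1)<\infty$, we must have $0<c<\infty$ almost surely. So the distance matrix of $\cT$ is distributed as that of the line-breaking construction with the random parameter $c\bth$.

It remains to check that $c\bth\in\bTh$ almost surely. If $\theta_0=0$ and $\sum_i\theta_i<\infty$, then only finitely many joinpoints fall in $[0,\eta_1]$, and they are all smaller than $\eta_1$. The point $\eta_1$ is then at positive distance from the set $\{\eta_k:k\ge2\}$. This has probability zero, because $\inf_{k\ge2}d(W_1,W_k)=0$ almost surely in a continuum tree.
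\end{proof}

\end{document}
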